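\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Non-Tempered Discrete Summands]{Non-Tempered Discrete Summands in Branching Laws for Derived Functor Modules}
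\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H\subset G$ be linear semisimple Lie groups, let $\pi=A_{\fq}(\lambda)$ be a unitary derived functor module of $G$, and let $\pi'=A_{\fq'}(\lambda')$ be a cohomological representation of $H$. We give a condition on $(\fq,\fq')$, independent of $\lambda$ and $\lambda'$, under which every equivariant map between the bottom $K$ types comes from a bounded intertwining operator $\pi|_H\to\pi'$. Neither representation has to be tempered, and $\pi|_H$ may have continuous spectrum. For cohomological $\pi$ and every pair $(G,H)$, we then determine exactly which irreducible summands of $\pi|_H$ detect the cohomology class of lowest degree. The proofs transfer matrix coefficients to the symmetric space of the complexification of $H$ and study their heat flow there.
\end{abstract}

\maketitle

\section{Introduction}

When an irreducible unitary representation $\pi$ of a semisimple group $G$ is restricted to a noncompact subgroup $H$, the result usually has continuous spectrum, and it is difficult to decide whether a given representation $\pi'$ of $H$ splits off as a direct summand. For representations with nonzero cohomology this question matters in geometry. Harris and Li \cite{HL}, using the method of Burger and Sarnak \cite{BS}, reduced Lefschetz properties of arithmetic manifolds to two problems. The global one is to isolate $\pi'$ in the automorphic dual; see \cite{B2}. The local one is to find $\pi'$ as a summand of $\pi|_H$ whose bottom $K$ type is not orthogonal to that of $\pi$. This paper is about the local problem.

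If $\pi|_H$ is discretely decomposable in the sense of Kobayashi \cite{Ko1}, then algebraic methods apply; see \cite{OS}, \cite{Os}. If $\pi'$ is a discrete series, one can integrate a product of matrix coefficients over $H$, provided that the integral converges. In \cite{Li} and \cite{HL}, such integrals are shown to be nonzero by means of the positivity of a formula of Flensted-Jensen \cite{FJ2}. In \cite{Su}, Sun extends that formula to cohomologically induced representations. For non-tempered $\pi'$, Bergeron \cite{B1} treats families of orthogonal and unitary groups with the help of the theta correspondence. Speh and Venkataramana \cite{SV} treat $SO(n,1)$, and Kobayashi \cite{Ko2} treats the representations of indefinite orthogonal groups attached to minimal elliptic orbits.

In the presence of continuous spectrum, the results on non-tempered summands just listed rely on special models of the representations. The integral of matrix coefficients cannot replace these models, since a convergent Schur integral only finds discrete series. Here we give a method that applies to every pair $(G,H)$, and we use it to solve the local problem completely for cohomology classes of lowest degree, the \emph{strongly primitive} classes of \cite{B1}.

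We first fix our terminology. Let $H_\C\subset G_\C$ be connected semisimple algebraic groups defined over $\mathbb{R}$, and let $H\subset G$ be the identity components of their groups of real points. Choose a Cartan involution $\theta$ of $G$ preserving $H$. Let $K'\subset K$ be the maximal compact subgroups, and write $\fg=\fk\oplus\fp$ and $\fh=\fk'\oplus\fp'$. Lie algebras are complex, and a subscript $0$ denotes a real form.

An element of $i\fk_0$ defines a $\theta$ stable parabolic subalgebra $\fq=\fl\oplus\fu$, with parabolic subgroup $Q\subset G_\C$. Let $\lambda$ be an algebraic character of $Q$ whose differential vanishes on $\fl\cap\fp$. We call the pair $(\fq,\lambda)$
\begin{itemize}
\item \emph{allowed} if $\langle\lambda+\rho(\fu),\alpha\rangle\geq0$ for all roots $\alpha$ of $\fu$ (the weakly fair range) and $\mu=\lambda+2\rho(\fu\cap\fp)$ is dominant for $\fq\cap\fk$;
\item \emph{cohomological} if $\lambda$ is the highest weight, with respect to $\fq$, of a finite dimensional representation $E_\lambda$ of $G_\C$.
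\end{itemize}
Cohomological pairs are allowed. For an allowed pair, the module $A_\fq(\lambda)$ is unitary \cite{Vo}, and we use the same symbol for its Hilbert completion. It contains the $K$ type $V(\fq,\lambda)$ of highest weight $\mu$ exactly once \cite[Section V.6]{KV}; this is its \emph{bottom $K$ type}. Primes denote the corresponding objects for $H$, and $\Hom_H$ denotes bounded intertwining operators.

Given a $\theta$ stable parabolic subalgebra $\fq'=\fl'\oplus\fu'$ of $\fh$, put
$$\fm=(\fl'\cap\fp)+[\fl'\cap\fp,\fl'\cap\fp],\qquad \fn=\overline{\fu'}.$$
Thus $\fm$ is the noncompact part of $\fl'$, and $\fn$ is the opposite nilradical. We say that $\fq$ is \emph{matched} with $\fq'$ if, after conjugating $\fq$ by an element of $K$,
\begin{equation}\label{matched}
\fm\subset\fl,\ \text{and the natural map}\ [\fm,\fn]\longrightarrow[\fm,\fg/\fq]\ \text{is bijective.}
\end{equation}
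We can now state the main result.

\begin{theorem}\label{main}
Let $(\fq,\lambda)$ be an allowed pair for $G$, and let $(\fq',\lambda')$ be a cohomological pair for $H$. Put $\pi=A_\fq(\lambda)$ and $\pi'=A_{\fq'}(\lambda')$, with bottom types $V$ and $V'$. If $\fq$ is matched with $\fq'$, then the map
$$\Hom_H(\pi|_H,\pi')\longrightarrow\Hom_{K'}(V,V'),\qquad T\mapsto \operatorname{pr}_{V'}\circ T|_V,$$
is surjective. In particular, $\pi'$ is a direct summand of $\pi|_H$ with multiplicity at least $\dim\Hom_{K'}(V,V')$.
\end{theorem}

The pair $(G,H)$ need not be symmetric, $\fq'$ need not equal $\fq\cap\fh$, and the parameters need not be large. Taking $G=H\times H$ gives summands of tensor products. In Section 7 we check \eqref{matched} for orthogonal groups and for a non-tempered example with $(G,H)=(E_{8(-24)},E_{7(-5)})$.

If $\pi'$ is a discrete series, then $\fm=0$ and \eqref{matched} always holds. In this case we need very little about $\pi$, and the convergence hypothesis in the method of \cite{Li}, \cite{HL} can be dropped.

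\begin{proposition}\label{ds}
Let $\pi$ be an irreducible unitary representation of $G$, and let $V\subset\pi$ be a finite dimensional $K$ stable subspace with $\langle\pi(\exp Y)w,w\rangle\geq0$ for all $Y\in\fp_0$ and $w\in V$. Then the conclusion of Theorem \ref{main} holds for every discrete series $\pi'$ of $H$.
\end{proposition}

Next, suppose that $(\fq,\lambda)$ is cohomological, and put $R=\dim(\fu\cap\fp)$. We realize $V(\fq,\lambda)$ in $\bigwedge^R\fp\otimes E_\lambda$ as the $K$ span of $\bigwedge^R(\fu\cap\fp)\otimes E_\lambda^{\fu}$. The orthogonal projection
$$\omega:\ \textstyle\bigwedge^R\fp\otimes E_\lambda\longrightarrow V(\fq,\lambda)\subset\pi$$
spans $H^R(\fg,K;\pi\otimes E_\lambda^*)$, the first nonzero cohomology group \cite{VZ}. Fix an irreducible $H$ submodule $E'\subset E_\lambda$, and let $\omega_H$ be the restriction of $\omega$ to $\bigwedge^R\fp'\otimes E'$.

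\begin{theorem}\label{coh}
For an irreducible unitary representation $\sigma$ of $H$, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $T\in\Hom_H(\pi|_H,\sigma)$, the class of $T\circ\omega_H$ in $H^R(\fh,K';\sigma\otimes E'^*)$ is nonzero.
\item[(b)] There is a cohomological pair $(\fq',\lambda')$ with $\sigma\cong A_{\fq'}(\lambda')$, $E_{\lambda'}=E'$, and $\dim(\fu'\cap\fp)=R$, such that $V(\fq',\lambda')$ is not orthogonal to $V(\fq,\lambda)$ in $\bigwedge^R\fp\otimes E_\lambda$.
\end{enumerate}
\end{theorem}

So the evident linear algebra obstruction is the only one, and the harmonic part of the restriction of a strongly primitive class is again strongly primitive.

The proofs combine three known facts. By Kuga's lemma, $\pi'$ lies at the top of the spectrum of the Casimir operator on vectors of type $V'$. By Flensted-Jensen duality \cite{FJ1}, the semigroup generated by that operator becomes the scalar heat flow on the symmetric space of $H_\C$. By Sun's formula, the initial value of this flow is positive. We decide whether the normalized flow has a nonzero limit by two new estimates: a lower bound along unipotent orbits, and an upper bound by the degree of a rational map.

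We close the introduction with two limitations. Theorem \ref{main} says nothing about summands whose bottom type is orthogonal to $V$. Also, the conditions of Theorem \ref{coh} force $\fq$ to be matched with $\fq'$, but outside that setting we do not know whether matching is necessary for the map in Theorem \ref{main} to be nonzero.

\section{A Heat Flow for Detecting Summands}

Let $B$ be the Killing form of $\fg$; we also use it on $\fh$. Let $U'\subset U$ be the compact real forms of $H_\C\subset G_\C$, with Lie algebras $\fk'_0+i\fp'_0$ and $\fk_0+i\fp_0$. Let $g\mapsto g^*$ be the antiholomorphic anti-involution of $G_\C$ that inverts the elements of $U$, and write $g^{-*}=(g^*)^{-1}$. Finite dimensional representations carry inner products invariant under the relevant compact group and linear in the first variable. On $\fg$ we use $\langle X,Y\rangle=B(X,Y^*)$. The value of a character $\chi$ at $b$ is written $b^\chi$. The letters $c$ and $C$ denote positive constants that may change from line to line.

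Put
$$\cP=\{gg^*\mid g\in G_\C\},\qquad \cP'=\{gg^*\mid g\in H_\C\}.$$
These are Riemannian symmetric spaces of nonpositive curvature for the action $x\mapsto gxg^*$ and the metric given by $B$ at the identity. The submanifold $\exp(i\fk'_0)\subset\cP'$ is totally geodesic. Its normal exponential map is the analytic diffeomorphism
$$K'_\C\times_{K'}\fp'_0\longrightarrow\cP',\qquad (k,Y)\mapsto k\exp(Y)k^*.$$
The nearest point projection sends $x=k\exp(Y)k^*$ to $kk^*$, so $d(1,kk^*)\leq d(1,x)$.

Suppose $\sigma$ is a unitary representation of $H$, suppose $(\tau,W)$ is a finite dimensional unitary representation of $K'$, extended holomorphically to $K'_\C$, and let $\iota:W\to\sigma$ be a $K'$ map. Following \cite{FJ1}, define $F_\iota:\cP'\to\operatorname{End}(W)$ by
\begin{equation}\label{dual}
F_\iota(k\exp(Y)k^*)=\tau(k)\,\iota^*\sigma(\exp Y)\iota\,\tau(k)^*.
\end{equation}
Then $F_\iota(1)=\iota^*\iota$ and
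\begin{equation}\label{growth}
\|F_\iota(x)\|\leq\|\iota\|^2e^{Cd(1,x)},
\end{equation}
where $C$ depends only on $\tau$. The function $F_\iota$ is additive over orthogonal decompositions of $\sigma$. The same construction for $G$ gives functions on $\cP$, and it is compatible with restriction to $H$ and $\cP'$.

Let $\Omega$ be the Casimir element of $\fh$ for $B$. It defines a self-adjoint operator on $\sigma$ that is bounded above on each $K'$ isotypic subspace. Let $\Delta$ be the Laplacian of $\cP'$, and let $p_t(x,y)$ be the kernel of $e^{t\Delta}$.

\begin{lemma}\label{heat}
For $t>0$, put $\iota_t=e^{t\Omega/2}\iota$. Then
$$\int_{\cP'}p_t(x,y)F_\iota(y)\,dy=F_{\iota_t}(x).$$
If $\sigma$ is irreducible, then $\Delta F_\iota=\sigma(\Omega)F_\iota$.
\end{lemma}

\begin{proof}
Let $\{X_i\}$ be an orthonormal basis of $i\fk'_0+\fp'_0$. If $\varphi$ is holomorphic on an open subset of $H_\C$ containing $x=gg^*$, then
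\begin{equation}\label{lap}
\Delta\varphi(x)=\sum_i\frac{d^2}{ds^2}\Big|_{s=0}\varphi\big(x\exp(s\Ad(g^{-*})X_i)\big)=\Omega\varphi(x).
\end{equation}
Indeed, the curves in the sum are the geodesics $g\exp(sX_i)g^*$, and $\{\Ad(g^{-*})X_i\}$ is a basis of $\fh$ that is orthonormal for $B$.

Assume $\sigma$ is irreducible. The function $\iota^*\sigma(h)\iota$ is analytic on $H$, so $F_\iota$ is analytic. The former extends holomorphically to a neighborhood of $1$ in $H_\C$. The extension is locally equivariant for $K'_\C\times K'_\C$, so it agrees with $F_\iota$ on $\cP'$ near $1$. By \eqref{lap}, the equation $\Delta F_\iota=\sigma(\Omega)F_\iota$ holds near $1$, and hence everywhere. By \eqref{growth} and interior elliptic estimates, $F_\iota$ and its gradient grow at most exponentially. The Gaussian decay of $p_t$ then allows us to differentiate in $t$ and integrate by parts, which gives $e^{t\Delta}F_\iota=e^{t\sigma(\Omega)}F_\iota$.

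In general, decompose $\sigma$ and $\iota$ as direct integrals over irreducible representations. The bound \eqref{growth} justifies Fubini's theorem.
\end{proof}

Let $E'$ be an irreducible finite dimensional representation of $H_\C$, and let $\kappa$ be the eigenvalue of $\Omega$ on $E'$. We recall three facts about an irreducible unitary representation $\sigma$ of $H$.
\begin{enumerate}
\item[(K)] If $\Hom_{K'}(\bigwedge^i\fp'\otimes E',\sigma)\neq0$, then $\sigma(\Omega)\leq\kappa$. When $\sigma(\Omega)=\kappa$, this space equals $H^i(\fh,K';\sigma\otimes E'^*)$. This is Kuga's lemma \cite[II.2.3, II.3.1]{BW}.
\item[(V1)] If $\sigma\otimes E'^*$ has nonzero cohomology, then $\sigma$ is one of the finitely many irreducible representations $A_{\fq'}(\lambda')$ with $E_{\lambda'}\cong E'$. The highest weight of any $K'$ type of $A_{\fq'}(\lambda')$ is $\mu'$ plus a sum of weights of $\fu'\cap\fp$ \cite[Theorems 5.3 and 5.6]{VZ}.
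\item[(V2)] If $(\fq',\lambda')$ is cohomological and $\sigma$ contains $V(\fq',\lambda')$ and has the infinitesimal character of $E_{\lambda'}$, then $\sigma\cong A_{\fq'}(\lambda')$ \cite[Proposition 6.1]{VZ}.
\end{enumerate}
In any unitary representation of $H$, let $P$ denote the orthogonal projection onto $\ker(\Omega-\kappa)$.

\begin{lemma}\label{limit}
Suppose $W\subset\bigwedge^i\fp'\otimes E'$. For every $K'$ map $\iota$ from $W$ to a unitary representation of $H$,
$$\lim_{t\to\infty}e^{-\kappa t}\int_{\cP'}p_t(x,y)F_\iota(y)\,dy=F_{P\iota}(x).$$
The representation generated by $P\iota(W)$ is a finite direct sum of representations $A_{\fq'}(\lambda')$ with $E_{\lambda'}\cong E'$. If $W=V(\fq',\lambda')$ for one such pair, then it is a multiple of that $A_{\fq'}(\lambda')$.
\end{lemma}

\begin{proof}
By (K), we have $\Omega\leq\kappa$ on the representation generated by $\iota(W)$. Hence $e^{-\kappa t/2}\iota_t\to P\iota$, and the limit follows from Lemma \ref{heat}. By (K) and (V1), the representation generated by $P\iota(W)$ is supported on the finite set of representations in (V1), so it is a direct sum of them. The sum is finite because $W$ is finite dimensional and each of them is admissible. The last statement follows from (V2).
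\end{proof}

\section{A Positive Integral Formula}

Let $(\fq,\lambda)$ be an allowed pair, let $\pi=A_\fq(\lambda)$, and let $(\tau,V)$ be its bottom $K$ type. Let $F:\cP\to\operatorname{End}(V)$ be the function \eqref{dual} attached to $G$ and the inclusion $V\subset\pi$. The weight $\Lambda=\lambda+2\rho(\fu)$ is dominant. Choose unit vectors $e\in E_\Lambda$ and $v\in V$ on which $Q$ and $Q\cap K_\C$ act by $\Lambda$ and $\mu$, respectively.

Consider the cone $\cC=\C^\times K_\C e=\C^\times Ke$. Write $\operatorname{pr}_{kv}$ for the orthogonal projection onto $\C kv$. Normalize Haar measure on $K$ to have mass one, and Lebesgue measure on $\C$ so that $\int \exp(-|z|^2)\,dz=1$. Let $\nu$ be the $\operatorname{End}(V)$ valued measure on $\cC$ obtained by pushing forward $(\dim V)\operatorname{pr}_{kv}\,dk\,dz$ under $(k,z)\mapsto zke$.

\begin{lemma}\label{equiv}
For $k_1\in K_\C$ and relatively compact Borel sets $S\subset\cC$, we have $\nu(k_1S)=\tau(k_1)\nu(S)\tau(k_1)^*$.
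\end{lemma}

\begin{proof}
For $k\in K$, write $k_1k=k_2b$ with $k_2\in K$ and $b\in Q\cap K_\C$. Then $k_1(zke)=zb^\Lambda k_2e$. The real Jacobian of $k_1$ on the flag variety $K_\C/(Q\cap K_\C)$ at $k$ is $|b^{-2\rho(\fu\cap\fk)}|^2$. Its Jacobian on $\cC$ is therefore $|b^{\Lambda-2\rho(\fu\cap\fk)}|^2=|b^\mu|^2$. On the other hand, $\tau(k_1)\operatorname{pr}_{kv}\tau(k_1)^*=|b^\mu|^2\operatorname{pr}_{k_2v}$.
\end{proof}

The next formula is due to Flensted-Jensen \cite{FJ2} for discrete series and to Sun \cite{Su} for cohomologically induced representations. We include a proof in our normalization.

\begin{proposition}[Flensted-Jensen, Sun]\label{sun}
For $g\in G_\C$,
\begin{equation}\label{formula}
F(gg^*)=\dim V\int_K\|g^{-1}ke\|^{-2}\operatorname{pr}_{kv}\,dk=\int_\cC \exp\big(-\|g^{-1}y\|^2\big)\,d\nu(y).
\end{equation}
\end{proposition}

\begin{proof}
The second equality is integration in $z$. For $x\in G_\C$ near $1$, or for $x\in\cP$, put
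$$\varphi(x)=\langle x^{-1}e,e\rangle^{-1},\qquad \widetilde F(x)=\dim V\int_K\varphi(k^{-1}xk)\operatorname{pr}_{kv}\,dk.$$
We must show that $F=\widetilde F$ on $\cP$, and by analyticity it suffices to work near $1$. Let $\Phi$ be the holomorphic extension near $1$ of $g\mapsto\operatorname{pr}_V\pi(g)|_V$; it restricts to $F$ on $\cP$. Both $\Phi$ and $\widetilde F$ are locally equivariant for $K_\C\times K_\C$. For $\widetilde F$, this follows from Lemma \ref{equiv} by holomorphic continuation from the pairs $(k,k^*)$. The operators $\tau(k)$ with $k$ near $1$ span $\operatorname{End}(V)$, so it is enough to prove $\tr\Phi=\tr\widetilde F$. Both traces are invariant under conjugation by $K$. Comparing Taylor series, we are reduced to showing that every $D\in\cU(\fg)^K$ acts on $V\subset\pi$ by the scalar $(D\varphi)(1)$.

Recall that $A_\fq(\lambda)$ is a derived functor module of $Z=\cU(\fg)\otimes_{\overline\fq}\C_\Lambda$. As a $K$ module it depends only on the $(\fk,L\cap K)$ module $Z$, and $D$ acts on it by functoriality \cite[Section 6.3]{Wa}. Moreover, $V$ is the image of the derived functor module of the submodule $\cU(\fk)\cdot1\subset Z$ \cite[Theorem 5.80]{KV}. Let $\chi(D)$ be the coefficient of $1$ in $D\cdot1\in\cU(\fu)\cdot1$. If $D$ is $K$ invariant, then it commutes with the element defining $\fq$, so $D\cdot1=\chi(D)1$. Thus $D$ acts by $\chi(D)$ on $\cU(\fk)\cdot1$, and hence on $V$. Finally, $\chi(D)=(D\varphi)(1)$ for all $D\in\cU(\fg)$. Indeed, both sides equal $1$ at $D=1$, vanish on $\fu\,\cU(\fg)$, and transform by $\Lambda$ under right multiplication by $\overline\fq$.
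\end{proof}

\section{A Lower Bound for the Heat Flow}

Fix a cohomological pair $(\fq',\lambda')$ for $H$, and take $E'=E_{\lambda'}$. Let $v'\in V'=V(\fq',\lambda')$ be a unit highest weight vector. Let $L'_\C$, $M$, $N$, and $N_K$ be the connected subgroups of $H_\C$ with Lie algebras $\fl'$, $\fm$, $\fn$, and $\fn\cap\fk$.

The algebra $\fm$ is the sum of the simple ideals of $\fl'$ not contained in $\fk$ and the intersection of $\fp$ with the center of $\fl'$. Hence $M$ is a reductive algebraic group, and $\fl'=\fc\oplus\fm$ for an ideal $\fc\subset\fk'$. A character of $L'_\C$ whose differential vanishes on $\fl'\cap\fp$ is trivial on $M$. This applies to $\lambda'$ and to the $\theta$ invariant character $2\rho(\fu')$. In particular, conjugation by $M$ preserves Haar measure on $N$.

Let $\iota$ be a $K'$ map from $V'$ to a unitary representation of $H$, and define
$$f(g)=\langle F_\iota(gg^*)v',v'\rangle,\qquad g\in H_\C.$$
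Since $N_K^*=\exp(\fu'\cap\fk)$ fixes $v'$, we have
\begin{equation}\label{transf}
f(nkg)=|k^{\mu'}|^2f(g)\qquad(n\in N_K,\ k\in L'_\C\cap K'_\C).
\end{equation}
Throughout this section we assume that $f\geq0$, and that for each compact set $S\subset H_\C$ there is $c>0$ with
\begin{equation}\label{harnack}
f(gb)\geq cf(g)\qquad(g\in H_\C,\ b\in S).
\end{equation}
Let $\cB\subset N$ be the exponential of the closed unit ball of $\fn$. For $l\in L'_\C$, put
$$\psi(l)=\int_{N_K\backslash N_K\,l\cB l^{-1}}f(nl)\,d\dot n,$$
where $d\dot n$ is the invariant measure on $N_K\backslash N$.

\begin{proposition}\label{lower}
If $\inf_{m\in M}\psi(m)>0$, then $P\iota\neq0$.
\end{proposition}

We first estimate the spherical means of $f$. Let $\fa\subset i\fk'_0+\fp'_0$ be a maximal abelian subspace containing the element that defines $\fq'$. Its complexification is a Cartan subalgebra of $\fh$ contained in $\fl'$. Choose positive roots containing the roots of $\fu'$, with half sum $\rho'$ and chamber $\fa^+$.

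\begin{lemma}\label{mean}
There is $c>0$ such that, for all $A\in\fa^+$,
$$\int_{U'}f(u\exp(A/2))\,du\geq c\,e^{\lambda'(A)}\inf_{m\in M}\psi(m).$$
\end{lemma}

\begin{proof}
Put $a=\exp(A/2)$. The unipotent group attached to the negative roots is $NN_1$, with $N_1\subset L'_\C$. For $n_0\in NN_1$, write $n_0=u(n_0)b(n_0)$ for the Iwasawa decomposition with respect to the positive roots. The function $u\mapsto f(ua)$ descends to the flag variety $U'/\exp(i\fa)$. Integrating over the open cell gives
$$\int_{U'}f(ua)\,du=\int_{NN_1}f(u(n_0)a)\,j(n_0)\,dn_0$$
with $j$ continuous and positive.

Choose compact neighborhoods $\cB_1\subset N_1$ and $\cB_K\subset N_K$ of the identity, and put
$$\cB_2=\bigcup_{n_1\in\cB_1}\cB_K\,n_1\cB n_1^{-1}\subset N.$$
We have $u(n_0)a=n_0a\cdot a^{-1}b(n_0)^{-1}a$. For $n_0\in\cB_2\cB_1$, the last factor stays in a compact set independent of $A$, because $A$ is dominant. By \eqref{harnack},
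$$\int_{U'}f(ua)\,du\geq c\int_{\cB_1}\int_{\cB_2}f(nn_1a)\,dn\,dn_1.$$
Fix $n_1\in\cB_1$ and put $l=n_1a$. Since $a\cB a^{-1}\subset\cB$, the set $\cB_2$ contains $\cB_K\,l\cB l^{-1}$. By \eqref{transf}, the inner integral is at least $\operatorname{vol}(\cB_K)\psi(l)$.

Write $l=km$, with $m\in M$ and $k$ in the connected group with Lie algebra $\fc$. Conjugation by $k$ multiplies the measure on $N_K\backslash N$ by $|k^{-2\rho(\fu'\cap\fp)}|^2$. Together with \eqref{transf}, this gives $\psi(km)=|k^{\lambda'}|^2\psi(m)$. Finally, $|k^{\lambda'}|^2=|l^{\lambda'}|^2=e^{\lambda'(A)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Since $H_\C$ is a complex group, the heat kernel of $\cP'$ is elementary \cite{Ga}:
$$p_t(1,\exp A)=(4\pi t)^{-\frac12\dim\fh}\,e^{-t|\rho'|^2-|A|^2/4t}\prod_{\alpha>0}\frac{\alpha(A)}{2\sinh(\alpha(A)/2)}.$$
The density for polar coordinates is a multiple of $\prod_{\alpha>0}\sinh^2(\alpha(A)/2)$. By Lemma \ref{mean}, the integral $\int p_t(1,x)\langle F_\iota(x)v',v'\rangle\,dx$ is therefore at least
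$$c\,t^{-\frac12\dim\fh}\,e^{-t|\rho'|^2}\int_{\fa^+}e^{\lambda'(A)-|A|^2/4t}\prod_{\alpha>0}\alpha(A)\sinh(\alpha(A)/2)\,dA.$$
Identify $\fa$ with its dual and put $\delta=\lambda'+\rho'$. This is a regular dominant element, and $\kappa=|\delta|^2-|\rho'|^2$. Let $r=\dim\fa$ and let $s$ be the number of positive roots, so that $\dim\fh=r+2s$. For large $t$, the ball $|A-2t\delta|\leq\sqrt t$ lies in $\fa^+$. On this ball the integrand is at least
$$c\,t^se^{\delta(A)-|A|^2/4t}=c\,t^se^{t|\delta|^2-|A-2t\delta|^2/4t}\geq c\,t^se^{t|\delta|^2-1/4}.$$
The ball has volume $c\,t^{r/2}$. The powers of $t$ cancel, and we obtain the lower bound $c\,e^{\kappa t}$. By Lemma \ref{limit}, $\|P\iota v'\|^2\geq c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ds}]
A discrete series of $H$ has the form $\pi'=A_{\fq'}(\lambda')$ with $(\fq',\lambda')$ cohomological and $\fl'\subset\fk'$. Thus $M$ is trivial. Let $\iota:V'\to V$ be a nonzero $K'$ map, and let $F$ be the function on $\cP$ attached to $V\subset\pi$. By the hypothesis and Lemma \ref{heat} for $G$, the function $x\mapsto\langle F(x)\iota v',\iota v'\rangle$ is a nonnegative eigenfunction of the Laplacian of $\cP$. Since $\cP$ is homogeneous, Harnack's inequality gives \eqref{harnack}. Also $f(1)>0$, so $\psi(1)>0$. Proposition \ref{lower} gives $P\iota\neq0$. By Lemma \ref{limit}, there is $T\in\Hom_H(\pi|_H,\pi')$ with $T\iota\neq0$, and $T\iota$ takes values in $V'$.

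Composition is a perfect pairing between $\Hom_{K'}(V,V')$ and $\Hom_{K'}(V',V)$. We have shown that the image of $T\mapsto\operatorname{pr}_{V'}T|_V$ has zero annihilator, so this map is surjective.
\end{proof}

\section{An Existence Theorem for Discrete Summands}

We now take up the situation of Theorem \ref{main}. Conjugating $(\fq,\lambda)$ by $K$ changes neither $\pi$ nor $V$, so we assume \eqref{matched}. Our task is to show that $\psi$ does not decay along $M$. Call a point $y\in\cC$ \emph{good} if $M$ fixes $y$ and centralizes the stabilizer of $y$ in $N$.

\begin{lemma}\label{good}
The union of the $N_K$ orbits of good points contains a nonempty open subset of $\cC$.
\end{lemma}

\begin{proof}
The algebra $\fm$ is generated by $\fm\cap\fp\subset\fl\cap\fp$, on which $\Lambda$ vanishes. Hence $M$ fixes $e$. Let $z\in K_\C$ centralize $M$, and let $y\in\C^\times ze$. Then $M$ fixes $y$. The Lie algebra of the stabilizer of $y$ in $N$ lies in the $\fm$ module $\fn\cap\Ad(z)\fq$. By the injectivity in \eqref{matched}, this module meets $[\fm,\fn]$ trivially when $z$ is close to $1$, and then $\fm$ acts on it by zero. Algebraic subgroups of $N$ are connected, so $y$ is good.

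Since $M$ is reductive, $\fg=[\fm,\fg]\oplus\fg^{\fm}$. The surjectivity in \eqref{matched} gives $\fg=\fn+\fg^\fm+\fq$. All three summands are $\theta$ stable, so
$$\fk=(\fn\cap\fk)+(\fg^\fm\cap\fk)+(\fq\cap\fk).$$
Thus the map $(n,z,\zeta)\mapsto\zeta nze$ from $N_K\times Z_{K_\C}(M)\times\C^\times$ to $\cC$ is a submersion at the identity.
\end{proof}

\begin{proposition}\label{nonzero}
If $\fq$ is matched with $\fq'$, then $P\iota\neq0$ for every nonzero $K'$ map $\iota:V'\to V\subset\pi$.
\end{proposition}

\begin{proof}
Put $w=\iota v'$ and $\nu_w=\langle\nu(\cdot)w,w\rangle$. By Proposition \ref{sun},
$$f(g)=\dim V\int_K\frac{|\langle kv,w\rangle|^2}{\|g^{-1}ke\|^2}\,dk=\int_\cC\exp\big(-\|g^{-1}y\|^2\big)\,d\nu_w(y).$$
The first expression shows that $f$ is positive and satisfies \eqref{harnack}. The measure $\nu_w$ is $N_K$ invariant by Lemma \ref{equiv}, because $N_K^*$ fixes $w$. It gives positive mass to every nonempty open set, because $k\mapsto\langle kv,w\rangle$ is a nonzero analytic function on the connected group $K$.

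The action of $N_K$ on $\cC$ is algebraic, so its orbit space is countably separated. We may therefore disintegrate $\nu_w=\int\nu_\cO\,d\eta(\cO)$, where $\nu_\cO$ is a nonzero invariant measure on the orbit $\cO$. Define $\psi_\cO$ in the same way as $\psi$, with $\nu_\cO$ in place of $\nu_w$. Then $\psi=\int\psi_\cO\,d\eta(\cO)$.

Suppose $\cO=N_Ky$ with $y$ good, and let $S$ be the stabilizer of $y$ in $N_K$. The integrals over $N_K\backslash N$ and $N_K/S$ combine into one integral over $N/S$, for an invariant measure that depends only on $\nu_\cO$. Since $\cB=\cB^{-1}$ and $my=y$, we find for $m\in M$ that
\begin{align*}
\psi_\cO(m)&=\int_{m\cB m^{-1}N_K/S}\exp\big(-\|m^{-1}ny\|^2\big)\,d\dot n\\
&\geq\int_{m\cB m^{-1}S/S}\exp\big(-\|m^{-1}nm\,y\|^2\big)\,d\dot n.
\end{align*}
Conjugation by $m$ preserves Haar measure on $N$ and is trivial on $S$, so it preserves the measure on $N/S$. Hence
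$$\psi_\cO(m)\geq\int_{\cB S/S}\exp\big(-\|ny\|^2\big)\,d\dot n>0,$$
and this bound does not depend on $m$.

By Lemma \ref{good}, such a bound holds on a set of orbits of positive $\eta$ measure. Fatou's lemma now shows that $\liminf\psi(m_j)>0$ for every sequence $m_j\in M$. Thus $\inf_M\psi>0$, and Proposition \ref{lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\iota\in\Hom_{K'}(V',V)$ be nonzero. By Proposition \ref{nonzero} and Lemma \ref{limit}, $P\iota(V')$ generates a nonzero multiple of $\pi'$. So $T\iota\neq0$ for some $T\in\Hom_H(\pi|_H,\pi')$. Surjectivity follows by duality, as in the proof of Proposition \ref{ds}.
\end{proof}

\section{A Criterion for Restricting Cohomology Classes}

In this section we prove Theorem \ref{coh}. The pair $(\fq,\lambda)$ is now cohomological. We take
$$v=v_0\otimes e_\lambda,\qquad e=e_0\otimes e_\lambda,$$
where $v_0$, $e_0$, and $e_\lambda$ are unit vectors spanning $\bigwedge^R(\fu\cap\fp)$, $\bigwedge^{\dim\fu}\fu$, and $E_\lambda^\fu$. Let $X=G_\C/Q$, with base point $\xi_0$. The involution $\theta$ acts on $X$, and $K_\C\xi_0=K\xi_0$ is a compact complex submanifold of codimension $R$.

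\begin{lemma}\label{transv}
If $\fp=(\fn\cap\fp)\oplus(\fq\cap\fp)$, then $\fq$ is matched with $\fq'$.
\end{lemma}

\begin{proof}
The image of the projection $\fq\cap(\fm+\fn)\to\fm$ is a subalgebra. By hypothesis it contains $\fm\cap\fp$, so it equals $\fm$. Put $M^+=\langle\theta\rangle\ltimes M$. The stabilizer of $\xi_0$ in the algebraic group $M^+\ltimes N$ then maps onto the reductive group $M^+$, with unipotent kernel. By the existence and conjugacy of Levi subgroups \cite{Mo}, this stabilizer contains an $N$ conjugate of $M^+$. In other words, $M^+$ fixes a point $\xi_1\in N\xi_0$.

We have $N=\exp(\fn\cap\fp)N_K$, so we may write $\xi_1=\exp(Y)n\xi_0$ with $Y\in\fn\cap\fp$ and $n\in N_K$. Since $\theta\xi_1=\xi_1$, the element $\exp(2Y)$ fixes $n\xi_0$. The stabilizer in $N$ is algebraic, so $\exp(Y)$ fixes $n\xi_0$ too. Thus $\xi_1=n\xi_0\in K\xi_0$, and $\fq_1=\Ad(n)\fq$ is $K$ conjugate to $\fq$. It contains $\fm$. As $\fm$ is stable under complex conjugation, it lies in the Levi factor $\fq_1\cap\overline{\fq_1}$.

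Applying $\Ad(n)$ to the hypothesis gives $\fp=(\fn\cap\fp)\oplus(\fq_1\cap\fp)$. Hence $\theta$ acts trivially on the kernel and cokernel of the $\fm$ map $\fn\to\fg/\fq_1$. Elements of $\fm\cap\fp$ anticommute with $\theta$, so they act by zero on both, and then so does $\fm$. Complete reducibility gives \eqref{matched} for $\fq_1$.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
By assumption, $\langle kv,v'_0\otimes e_{\lambda'}\rangle\neq0$ for some $k\in K$. Replacing $\fq$ by $\Ad(k)\fq$, we may assume $\langle v_0,v_0'\rangle\neq0$. This says that $B$ pairs $\fu\cap\fp$ and $\fn\cap\fp$ nondegenerately. The annihilator of $\fu\cap\fp$ in $\fp$ is $\fq\cap\fp$, so Lemma \ref{transv} applies. The map $\iota=\omega|_{V'}$ is nonzero, and Theorem \ref{main} gives $T$ with $T\iota\neq0$. Then $T\omega_H$ is a nonzero cochain, and its class is nonzero by (K).
\end{proof}

For the converse, we must rule out summands whose cohomology begins in a degree below $R$. We do this with an integral that stays bounded under the normalized heat flow.

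Let $\gamma:\C^R\dashrightarrow H_\C$ be a rational map. Let $\partial\gamma(s)\in\bigwedge^R\fp'$ be the wedge product of the $\fp'$ components of $\gamma^{-1}\partial\gamma/\partial s_i$ for $i=1,\dots,R$. Fix $\varepsilon\in E'$ and put
$$z(s)=\partial\gamma(s)^*\otimes\gamma(s)^*\varepsilon\in W=\textstyle\bigwedge^R\fp'\otimes E',$$
where $*$ is applied to each factor of the wedge product. For a $K'$ map $\iota$ from $W$ to a unitary representation of $H$ with $F_\iota$ positive semidefinite, and for $x\in\cP'$, define
$$I_\iota(x)=\int_{\C^R}\big\langle F_\iota\big(\gamma(s)^{-1}x\,\gamma(s)^{-*}\big)z(s),z(s)\big\rangle\,ds\in[0,\infty].$$

The maps we need all have this positivity property. For $\omega_H$, it follows from Proposition \ref{sun}. Next, let $\iota:W\to A_{\fq'}(\lambda')$ be a $K'$ map, where $E_{\lambda'}=E'$, and let $x'$ be the element defining $\fq'$. The largest eigenvalue of $x'$ on $\bigwedge\fp'\otimes E'$ is $\mu'(x')$, with eigenspace $v_0'\wedge\bigwedge(\fl'\cap\fp)\otimes e_{\lambda'}$. By (V1), $\iota$ takes values in $V'$, and
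\begin{equation}\label{eta}
\iota^*v'=(v_0'\wedge\beta)\otimes e_{\lambda'},\qquad\beta\in\textstyle\bigwedge^j(\fl'\cap\fp),\quad j=R-\dim(\fu'\cap\fp).
\end{equation}
Proposition \ref{sun} for $H$ shows that $F_\iota$ is positive semidefinite. By Lemma \ref{limit}, so is $F_{P\omega_H}$.

\begin{lemma}\label{finite}
For every $\gamma$ and $\varepsilon$, we have $I_{P\omega_H}(1)<\infty$.
\end{lemma}

\begin{proof}
Write $x=g^{-1}g^{-*}$ with $g\in H_\C$. By Proposition \ref{sun},
$$I_{\omega_H}(x)=\dim V\int_{\C^R}\int_K\frac{|B(kv_0,\partial\gamma(s))|^2}{\|g\gamma(s)ke_0\|^2}\cdot\frac{|\langle\gamma(s)ke_\lambda,\varepsilon\rangle|^2}{\|g\gamma(s)ke_\lambda\|^2}\,dk\,ds.$$
By the Cauchy--Schwarz inequality, the second fraction is at most $\|g^{-*}\varepsilon\|^2=\langle x\varepsilon,\varepsilon\rangle$.

Give $X$ the $U$ invariant metric induced by $\fg/\fq\cong\overline\fu$. The first fraction is the real Jacobian of the map
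$$\Theta_g:\ \C^R\times K\xi_0\dashrightarrow X,\qquad(s,\xi)\mapsto g\gamma(s)\xi.$$
Indeed, the Jacobian of the translation by $g\gamma(s)$ at $k\xi_0$ is $\|g\gamma(s)ke_0\|^{-2}$. The remaining factor is the squared modulus of the determinant of the vectors $\gamma^{-1}\partial\gamma/\partial s_i$ in the normal space $\fp/(\Ad(k)\fq\cap\fp)$ of $K\xi_0$, and this space is dual to $\Ad(k)(\fu\cap\fp)$ under $B$.

Now $\Theta_g=g\circ\Theta_1$ is a rational map between irreducible varieties of the same dimension. The integral of its Jacobian is $\deg(\Theta_1)\operatorname{vol}(X)$, where the degree is zero if $\Theta_1$ is not dominant. This does not depend on $g$. Therefore
$$I_{\omega_H}(x)\leq C\langle x\varepsilon,\varepsilon\rangle\qquad(x\in\cP').$$
By \eqref{lap}, the right side is an eigenfunction of $\Delta$ with eigenvalue $\kappa$, and it grows at most exponentially. Hence
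$$e^{-\kappa t}\int_{\cP'}p_t(1,x)I_{\omega_H}(x)\,dx\leq C\|\varepsilon\|^2$$
for all $t>0$. Interchange the integrals over $x$ and $s$, and use the $H_\C$ invariance of $p_t$. Lemma \ref{limit} and Fatou's lemma give $I_{P\omega_H}(1)\leq C\|\varepsilon\|^2$.
\end{proof}

\begin{lemma}\label{infinite}
Let $\iota:W\to A_{\fq'}(\lambda')$ be a nonzero $K'$ map with $j>0$ in \eqref{eta}. Then $I_\iota(1)=\infty$ for some $\gamma$ and $\varepsilon$.
\end{lemma}

\begin{proof}
The group $M$ is a homogeneous rational variety, so it has a birational chart at the identity. Since $\beta\neq0$, restricting this chart to a suitable linear subspace gives a rational map $m:\C^j\dashrightarrow M$ with $m(0)=1$ and $B(\beta,\partial m(0))\neq0$. Take $\varepsilon=e_{\lambda'}$ and
$$\gamma(Y,s)=\exp(Y)m(s),\qquad Y\in\fn\cap\fp,\quad s\in\C^j.$$
Then $\gamma^*\varepsilon=\varepsilon$. The logarithmic derivatives of $\gamma$ in the $Y$ variables lie in $\fn$, so
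$$\partial\gamma(Y,s)=J(Y,s)\,(v_0')^*\wedge\partial m(s)$$
for a rational function $J$ with $J(0,0)\neq0$. This vector is fixed by $N_K$, because $[\fn\cap\fk,\fl'\cap\fp]\subset\fn\cap\fp$.

Apply Proposition \ref{sun} to $H$, and parametrize the open cell of $K'_\C/(Q'\cap K'_\C)$ by $N_K$. The factors from this change of variables cancel, as in Lemma \ref{equiv}, since $\Lambda'=\mu'+2\rho(\fu'\cap\fk)$. Using \eqref{eta}, the integrand of $I_\iota(1)$ becomes
$$c\int_{N_K}\frac{|\langle n\,\iota^*v',z\rangle|^2}{\|\gamma ne'\|^2}\,dn=c\,|B(\beta,\partial m(s))|^2\int_{N_K}\frac{|J(Y,s)|^2\,dn}{\|\exp(Y)m(s)nm(s)^{-1}e'\|^2}.$$
Here we have used that $M$ fixes $e'$.

For fixed $s$, consider the polynomial map
$$(\fn\cap\fp)\times N_K\longrightarrow N,\qquad(Y,n)\mapsto\exp(Y)m(s)nm(s)^{-1}.$$
Conjugation by $M$ preserves Haar measure on $N$, so this map has the same real Jacobian as $(Y,n)\mapsto m(s)^{-1}\gamma(Y,s)n$, namely $|J(Y,s)|^2$. For almost every $s$ it is therefore dominant, and its image has full measure. It follows that
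$$I_\iota(1)\geq c\int_N\|ne'\|^{-2}\,dn\int_{\C^j}|B(\beta,\partial m(s))|^2\,ds.$$
A square integrable rational function on $\C^j$ has no poles, so it is a polynomial, and for $j>0$ it must vanish. Hence the last integral diverges.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
By (V1), we have $\sigma\cong A_{\fq'}(\lambda')$ with $E_{\lambda'}=E'$. By Schur's lemma, we may assume $TT^*=1$. Then $T^*T$ is a projection onto an invariant subspace of the range of $P$. Put $\iota=T\omega_H$. We have
$$F_{P\omega_H}=F_\iota+F_{(P-T^*T)\omega_H}.$$
The last term is positive semidefinite, by Lemma \ref{limit} and the discussion around \eqref{eta}. Lemma \ref{finite} gives $I_\iota(1)<\infty$ for all $\gamma$ and $\varepsilon$, so $j=0$ by Lemma \ref{infinite}. Thus $\dim(\fu'\cap\fp)=R$. By \eqref{eta}, $T\omega_H$ does not vanish on $v'_0\otimes e_{\lambda'}$, so this vector is not orthogonal to $V(\fq,\lambda)$.
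\end{proof}

\section{Orthogonal Pairs and the Pair $(E_{8(-24)},E_{7(-5)})$}

We finish by checking the matching condition in examples. First, let $G=SO_0(a,b)$ and let $H=SO_0(a',b')$ be embedded in the standard way. Assume $b'\geq1$, and fix $r\geq1$ with $2r<a'$. An element of $i\,\mathfrak{so}(2r)_0\subset i\,\mathfrak{so}(a')_0$ with $r$ distinct positive eigenvalues defines parabolic subalgebras $\fq_r\subset\fg$ and $\fq_r'\subset\fh$. Their Levi subgroups are
$$SO(2)^r\times SO_0(a-2r,b)\quad\text{and}\quad SO(2)^r\times SO_0(a'-2r,b').$$
The cohomological parameters are the integer sequences $\lambda_1\geq\dots\geq\lambda_r\geq0$. The $K$ type $V(\fq_r,\lambda)$ is trivial on $SO(b)$ and has highest weight $(\lambda_1+b,\dots,\lambda_r+b,0,\dots,0)$ for $SO(a)$.

\begin{proposition}
The multiplicity of $A_{\fq'_r}(\lambda')$ as a direct summand of $A_{\fq_r}(\lambda)|_H$ is at least the multiplicity of the $SO(a')$ type $(\lambda'_1+b',\dots,\lambda'_r+b',0,\dots,0)$ in the $SO(a)$ type $(\lambda_1+b,\dots,\lambda_r+b,0,\dots,0)$.
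\end{proposition}

\begin{proof}
Here $\fm=\mathfrak{so}(a'+b'-2r)\subset\fl$. Identifying $\fg/\fq_r$ with $\overline\fu$, both $[\fm,\fn]$ and $[\fm,\overline\fu]$ equal the subspace $\C^r\otimes\C^{a'+b'-2r}$. Apply Theorem \ref{main}.
\end{proof}

This family overlaps with those studied in \cite{B1}, \cite{SV}, and \cite{Ko2}, and it serves as a check on the general theorem. Our second example involves exceptional groups.

Let $G$ be of type $E_{8(-24)}$. The triality construction gives
$$\fg=\fm\oplus\fd\oplus\bigoplus_{i=1}^3A_i\otimes D_i.$$
Here $\fm_0\cong\mathfrak{so}(4,4)$ and $\fd_0\cong\mathfrak{so}(8)\subset\fk_0$, while the $A_i$ and $D_i$ are the three eight dimensional representations of $\fm$ and $\fd$. The involution $\theta$ acts on $A_i\otimes D_i$ through an involution of $A_i$ with two four dimensional eigenspaces.

Let $x\in i\fd_0$ be a coroot, and let $\fq$ be the parabolic subalgebra it defines. On each $D_i$, the eigenspace $D_i^+$ of $x$ for the eigenvalue $1$ is an isotropic plane, and the kernel $D_i^0$ has dimension four. Let $H$ be the connected centralizer of the copy of $SU(2)$ attached to $x$. It has type $E_{7(-5)}$, and
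$$\fh=\fm\oplus\mathfrak{sl}(2)^3\oplus\bigoplus_{i=1}^3A_i\otimes D_i^0.$$
A generic element $x'\in i\,\mathfrak{su}(2)^3$ defines $\fq'\subset\fh$ with $\fl'=\fm\oplus\C^3$. The representations $A_{\fq'}(\lambda')$ are not tempered, since $[\fl',\fl']\not\subset\fk$.

\begin{proposition}
The subalgebra $\fq$ is matched with $\fq'$, so Theorem \ref{main} applies to all allowed $\lambda$ and cohomological $\lambda'$. Moreover, $A_{\fq'}(0)$ is a direct summand of $A_\fq(0)|_H$ on which the cohomology class of degree $24$ restricts nontrivially.
\end{proposition}

\begin{proof}
The negative eigenspaces of $x'$ in $D_i^0$ span an isotropic plane $D_i^-$, and $[\fm,\fn]=\bigoplus_i A_i\otimes D_i^-$. For $k\in\operatorname{Spin}(8)\subset K$, we have $\fm\subset\Ad(k)\fl$ and
$$[\fm,\fg/\Ad(k)\fq]=\bigoplus_{i=1}^3A_i\otimes\big(D_i/(kD_i^+)^\perp\big).$$
Thus \eqref{matched} holds for $\Ad(k)\fq$ when $D_i^-$ and $kD_i^+$ pair nondegenerately for $i=1,2,3$. The group $\operatorname{Spin}(8)$ acts transitively on the isotropic planes of each $D_i$. So each of the three conditions is the nonvanishing of a nonzero analytic function of $k$, and they hold simultaneously for generic $k$.

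The bijection in \eqref{matched} commutes with $\theta$, and the $\fm$ invariants of $\fg$ lie in $\fk$. Taking $-1$ eigenspaces gives $\fp=(\fn\cap\fp)\oplus(\Ad(k)\fq\cap\fp)$, with $\dim(\fn\cap\fp)=3\cdot4\cdot2=24$. Hence $\langle kv_0,v_0'\rangle\neq0$, and Theorem \ref{coh} applies.
\end{proof}

\end{document}
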